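# Canonical tensor product subfactors and bulk conformal nets without finiteness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We remove the finiteness assumption from Rehren's construction of canonical tensor product subfactors, and give a version of it that produces every irreducible discrete one. This yields two-dimensional local nets with coupling matrix $\dim\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu)$ from chiral extensions of arbitrary index. For split extensions we also allow sectors of infinite dimension. We construct a bulk net on the cylinder that satisfies Rehren's formula for all sectors, is Haag dual for disconnected regions, has no superselection sectors, and has integer spins. This extends Gui's construction beyond the Cardy case and solves his problem on the rotation by $2\pi$.

## 1. Introduction

Factors have separable predual, and $\operatorname{Hom}(\rho,\sigma)=\{t: t\rho(x)=\sigma(x)t\ \forall x\}$.

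A *closed system* on a type III factor $N$ is a set $\Delta\ni\mathrm{id}$ of inequivalent irreducible endomorphisms of finite dimension $d(\lambda)$, closed under conjugates and irreducible summands of products. An *extension* of $\Delta$ to $M\supset N$ is a family of unital endomorphisms $\alpha_\lambda$ of $M$ with
$$\alpha_{\rm id}=\mathrm{id},\qquad \alpha_\lambda|_N=\lambda,\qquad \operatorname{Hom}(\nu,\lambda\mu)\subset\operatorname{Hom}(\alpha_\nu,\alpha_\lambda\alpha_\mu).$$

For an inclusion $A\subset B$, a *field of charge* $\rho\in\operatorname{End}(A)$ is an element $\psi\in B$ with $\psi a=\rho(a)\psi$ for all $a\in A$. We call $A=N_1\bar\otimes N_2\subset B$ a *discrete canonical tensor product subfactor* (CTPS) if it has a faithful normal expectation and $B$ is generated by $A$ and fields of charges $\lambda\otimes\mu$, with $\lambda,\mu$ irreducible of finite dimension.

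### Previous results

Rehren [R1, Theorem 1.4] proved Theorem A below for **finite** systems, and deduced the existence of two-dimensional conformal nets [R1, Corollary 1.6]. The best subsequent results known to me are these.

* **Rational case.** Kawahigashi [K] computed the dual subfactor. Longo and Rehren [LR2, LR3] obtained the subfactor from boundary CFT. Bischoff, Kawahigashi and Longo [BKL] identified it with the full centre.
* **Infinite systems.** Masuda [Ma] treated the diagonal case $Z=1$. The papers [DG, JP, X] construct infinite index extensions from a given algebra object. Two-dimensional nets from invertible sectors are built in [AGT1, AGT2, X]. Xu [X] explicitly leaves the general full centre aside.
* **Continuous spectrum.** Gui [G2] constructed the diagonal (Cardy) bulk net of an arbitrary conformal net, possibly without vacuum, and proved Haag duality for disconnected regions. He leaves open the non-Cardy case. He also leaves open whether the spatial rotation by $2\pi$ is the identity [G2, Problem 1.4].

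### New results

**Theorem A.** *Let $N_1,N_2\subset M$ be type III factors. Let $\Delta_i$ be a countable closed system on $N_i$, with an extension $\alpha^i$ by finite-dimensional endomorphisms of $M$. Then there is an irreducible discrete CTPS $N_1\bar\otimes N_2^{\rm op}\subset B$ with dual canonical endomorphism*
$$\theta\simeq\bigoplus_{\lambda\in\Delta_1,\ \mu\in\Delta_2}\dim\operatorname{Hom}(\alpha^1_\lambda,\alpha^2_\mu)\ \lambda\otimes\mu^{\rm op}.$$

This is a special case of a statement that has a converse.

**Theorem A′.** *Let $\alpha^i$ be an extension of a countable closed system $\Delta_i$ to a unital C\*-algebra $M_i\supset N_i$, for $i=1,2$. Let $M_1,M_2$ have commuting, jointly irreducible representations on a Hilbert space $X$. Put*
$$Z_{\lambda\mu}=\dim\{\psi\in B(X):\psi xy=\alpha^1_\lambda(x)\alpha^2_\mu(y)\psi\ \ \forall x\in M_1,\ y\in M_2\}.$$
*Then $Z_{\lambda\mu}\le d(\lambda)d(\mu)$, and these data define an irreducible discrete CTPS $N_1\bar\otimes N_2\subset B$ with $\theta\simeq\bigoplus Z_{\lambda\mu}\,\lambda\otimes\mu$. Every irreducible discrete CTPS of type III arises in this way.*

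Now let $\mathcal A$ be an irreducible local Möbius covariant net on $S^1=\mathbb R/2\pi\mathbb Z$, with vacuum space $H_{\mathcal A}$. We identify the light ray with $(-\pi,\pi)$. A *relatively local extension* is an isotonous family of von Neumann algebras $\mathcal B(I)\supset\mathcal A(I)$, $I\Subset(-\pi,\pi)$, such that $\mathcal B(I)$ commutes with $\mathcal A(J)$ when $I\cap J=\emptyset$. Put $\mathfrak A=\bigcup\mathcal A(I)$ and $\mathfrak B=\bigcup\mathcal B(I)$. A localized (DHR) endomorphism $\lambda$ has two $\alpha$-inductions $\alpha^\pm_\lambda\in\operatorname{End}(\mathfrak B)$, recalled in §3.

**Theorem B.** *Let $\mathcal B$ be any relatively local extension such that $\mathfrak B$ has trivial centre. Let $\Delta$ be a countable closed system of covariant positive energy sectors of finite dimension, and put $Z_{\lambda\mu}=\dim\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu)$. Then there is a local Möbius covariant net $\mathcal B_2\supset\mathcal A\otimes\mathcal A$ on two-dimensional Minkowski space, with positive energy, integer spins and a unique cyclic vacuum. Its vacuum representation restricts to $\bigoplus_{\lambda,\mu\in\Delta}Z_{\lambda\bar\mu}\,\lambda\otimes\mu$, and its local inclusions are irreducible discrete CTPS.*

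To include all sectors, assume that $\mathcal A$ is diffeomorphism covariant. Let $G$ be the group of increasing diffeomorphisms of $\mathbb R$ commuting with translation by $2\pi$. Every representation $H$ of $\mathcal A$ carries a canonical projective representation $U_H$ of $G$ (see §5).

A *split chiral extension* is a separable representation $H$ of $\mathcal A$ together with isotonous factors $\mathcal B(I)\subset B(H)$, for intervals $I\subset\mathbb R$ of length $<2\pi$, such that
$$\mathcal A(I)\subset\mathcal B(I)\subset\mathcal A(I')',\qquad U_H(g)\mathcal B(I)U_H(g)^*=\mathcal B(gI),$$
and a type I factor lies between $\mathcal B(K)$ and $\mathcal B(L)$ whenever $K\Subset L$. Here $I'$ is the complementary arc. We assume no rationality, finite index, strong additivity, locality of $\mathcal B$, or vacuum in $H$. The Cardy case is $\mathcal B=\mathcal A$, which is split by [MTW].

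The *cylinder* is $\mathbb R^2/\mathbb Z(2\pi,-2\pi)$ in light-cone coordinates. Its double cones are the images of the sets $I\times J$ with $|I|,|J|<2\pi$.

**Theorem C.** *For every split chiral extension there are commuting representations $\kappa^\pm$ of $\mathcal A$ on a separable Hilbert space $\mathcal K$, and a local net of factors $\mathcal F$ on the cylinder acting on $\mathcal K$. The net is covariant under the positive energy representation of $G\times G$ defined by $\kappa^\pm$, and the following hold.*

**(a)** *The inclusion $\kappa^+(\mathcal A(I))\vee\kappa^-(\mathcal A(J))\subset\mathcal F(I\times J)$ is isomorphic to*
$$\mathcal A(I_+)\vee\mathcal A(I_-)\subset\mathcal B(K)'\cap\mathcal B(L),$$
*where $K\Subset L$ and $I_\pm$ are the components of $L\setminus\bar K$. It is a tensor product subfactor, irreducible if $\mathcal A$ is strongly additive.*

**(b)** *Haag duality holds for every finite union of double cones with mutually spacelike closures.*

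**(c)** *Every locally normal representation of $\mathcal F$ is a multiple of $\mathcal K$.*

**(d)** *Let $\lambda,\mu$ be DHR endomorphisms of arbitrary dimension, localized in $I,J\Subset(-\pi,\pi)$ respectively. Then $\operatorname{Hom}(\alpha^+_\lambda,\alpha^-_\mu)$ is isomorphic to*
$$\{\psi\in\mathcal F(I\times J):\ \psi\kappa^+(\lambda(a))=\kappa^+(a)\psi,\ \ \psi\kappa^-(a)=\kappa^-(\mu(a))\psi\ \ \forall a\in\mathfrak A\}.$$

**(e)** *The conformal Hamiltonians of $\kappa^\pm$ satisfy $e^{2\pi i(L_0^+-L_0^-)}=1$.*

For finite-dimensional $\lambda$, Frobenius reciprocity identifies the space in (d) with the fields of charge $\bar\lambda\otimes\mu$. So (d) is Rehren's formula, in a form that makes sense for every sector. In the rational case, (b) is equivalent to modular invariance [BKL, Proposition 6.6].

**Corollary D.** *For every conformal net, the spatial rotation by $2\pi$ is the identity on Gui's closed-string space $\mathcal H_{\rm cl}$.*

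Theorem C does not assert that $\mathcal K$ contains a vacuum, and we do not compute its direct integral decomposition. We do not claim that the nets of Theorems B and C coincide.

## 2. Proof of Theorems A and A′

Rehren's Q-system involves $d(\theta)$, which may now be infinite. We instead find the fields in a concrete algebra, where associativity is automatic, and then change the representation. The model on $L^2(M)$ is in the spirit of Popa's symmetric enveloping algebra [P1]. The completion step is related to [ILP, JP].

Put $A=N_1\bar\otimes N_2$, let $A_0=N_1\odot N_2$ be the algebraic tensor product, and let $\Delta=\{\lambda\otimes\mu:\lambda\in\Delta_1,\mu\in\Delta_2\}$. Let $\Pi$ be the monoid of pairs of words in $\Delta_1$ and $\Delta_2$, regarded as endomorphisms of $A$. All their intertwiners lie in $A_0$. For $\rho\in\Delta$ choose $r\in\operatorname{Hom}(\mathrm{id},\bar\rho\rho)$ and $\bar r\in\operatorname{Hom}(\mathrm{id},\rho\bar\rho)$ with
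$$\bar r^*\rho(r)=r^*\bar\rho(\bar r)=1,\qquad r^*r=\bar r^*\bar r=d(\rho).$$

**Proposition 1.** *Let $A_0\to D\to R$ be unital homomorphisms of $*$-algebras, suppressed in the notation. Suppose that $R$ consists of bounded operators and that $D'\cap R=\mathbb C$. Let $\beta_\rho$, $\rho\in\Pi$, be $*$-endomorphisms of $D$ extending $\rho$, with*
$$\beta_{\rm id}=\mathrm{id},\qquad\beta_{\rho\sigma}=\beta_\rho\beta_\sigma,\qquad\operatorname{Hom}(\rho,\sigma)\subset\operatorname{Hom}(\beta_\rho,\beta_\sigma).$$
*Put $K_\rho=\{\psi\in R:\psi x=\beta_\rho(x)\psi\ \forall x\in D\}$ and $B_0=\sum_{\rho\in\Delta}A_0K_\rho$.*

*Then $\dim K_\rho\le d(\rho)$ for $\rho\in\Delta$, and $B_0$ is a $*$-algebra. It embeds weakly densely in a type III factor $B$ such that $A\subset B$ is an irreducible discrete CTPS with $\theta\simeq\bigoplus_{\rho\in\Delta}(\dim K_\rho)\,\rho$.*

*Proof.* **Step 1: the algebra.** By definition,
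$$K_{\rm id}=\mathbb C,\quad K_\rho K_\sigma\subset K_{\rho\sigma},\quad K_\rho^*K_{\rho\sigma}\subset K_\sigma,\quad\operatorname{Hom}(\rho,\sigma)K_\rho\subset K_\sigma.$$
In particular $\psi^*\phi$ is a scalar product on $K_\rho$. Decomposing a word into irreducibles shows that $K_\rho\subset B_0$ for all $\rho\in\Pi$, so $B_0$ is an algebra.

For $\rho\in\Delta$ and $\psi\in K_\rho$ put $\psi^\bullet=\psi^*\bar r\in K_{\bar\rho}$. Then $r^*\psi^\bullet=\psi^*\rho(r^*)\bar r=\psi^*$. Hence $B_0$ is a $*$-algebra, and $\bullet$ is an antilinear bijection with inverse $\phi\mapsto\phi^*r$.

**Step 2: the sum is direct.** We use Popa's relative Dixmier theorem [P2]: if $P\subset N$ has an expectation of finite index, then for every $x\in N$ the norm closed convex hull of $\{uxu^*:u\in U(P)\}$ meets $P'\cap N$.

Let $\lambda\in\operatorname{End}(N)$ be irreducible of finite dimension, with expectation $E_\lambda:N\to\lambda(N)$, and let $0\ne x\in N$. Since $\lambda(N)$ is of type III, there is $y\in\lambda(N)$ with $E_\lambda(y^*x^*xy)=1$. Averages of $y^*x^*xy$ over unitaries of $\lambda(N)$ approach a scalar in norm, and that scalar must be $1$. So the span of $Nx\lambda(N)$ contains an invertible element and equals $N$.

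Thus $N$, with the right action twisted by $\lambda$, is an algebraically simple bimodule. Its endomorphisms are scalars. By Jacobson's density theorem, the tensor product of two such bimodules is simple. So the bimodules $(A_0)_\rho$, $\rho\in\Delta$, are simple. They are mutually non-isomorphic, because a bimodule map is right multiplication by an intertwiner.

For $\psi\in K_\rho$, the map $a\mapsto a\psi$ is a bimodule map $(A_0)_\rho\to B_0$. Therefore $A_0$ embeds in $B_0$, and $B_0=\bigoplus_\rho A_0K_\rho$ is the isotypic decomposition. Let $E_0:B_0\to A_0$ be the projection onto the summand $\rho=\mathrm{id}$. It is a bimodule map.

**Step 3: positivity.** Let $\psi\in K_\rho$ and $\phi\in K_\sigma$ with $\rho,\sigma\in\Delta$. Then $E_0(\psi\phi^*)\in\operatorname{Hom}(\sigma,\rho)$. This vanishes if $\rho\ne\sigma$. If $\rho=\sigma$ it is a scalar, and
$$d(\rho)E_0(\psi\phi^*)=E_0(\bar r^*\psi\phi^*\bar r)=(\psi^\bullet)^*\phi^\bullet.\tag{1}$$
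This form is positive definite. By Gram–Schmidt, each $b\in B_0$ is a finite sum $\sum\psi_i^*a_i$ with $E_0(\psi_i\psi_j^*)=\delta_{ij}$. Then $E_0(b^*b)=\sum a_i^*a_i$, so $E_0$ is positive and faithful.

If $\phi_1,\dots,\phi_n\in K_\rho$ satisfy $\phi_i^*\phi_j=\delta_{ij}$, then $\sum\phi_i\phi_i^*$ is a projection. By (1), $\sum\|\phi_i^\bullet\|^2\le d(\rho)$. Thus $\bullet$, and likewise its inverse, has Hilbert–Schmidt norm at most $d(\rho)^{1/2}$. Hence $K_\rho$ is finite-dimensional, and Cauchy–Schwarz gives $\dim K_\rho\le d(\rho)$.

**Step 4: completion.** Choose bases of the spaces $K_\rho$, $\rho\in\Delta$, listed together as $\psi_i\in K_{\rho_i}$, with $E_0(\psi_i\psi_j^*)=\delta_{ij}$. Let $\omega$ be a faithful normal state of $A$. The GNS space of $\omega\circ E_0$, with cyclic vector $\Omega$, is
$$\mathcal H=\bigoplus_i\psi_i^*L^2(A),\qquad a\,\psi_i^*\xi=\psi_i^*\rho_i(a)\xi.\tag{2}$$
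So the action of $A_0$ extends normally and faithfully to $A$. Elements of $K_\rho$ act boundedly, being multiples of isometries. Put $B=B_0''$. Compression to the summand $L^2(A)$ extends $E_0$ to a normal expectation $E:B\to A$.

For $b\in B_0$ we have $b=\sum_i\psi_i^*E(\psi_ib)$. If $\psi\in K_\rho$ and $\rho_i\ne\rho$, then $E$ vanishes on $\psi_i^*A_0\psi\subset A_0K_{\bar\rho_i\rho}$. Hence
$$E(b\psi)=\sum_{i:\,\rho_i=\rho}E\big(\psi_i^*E(\psi_ib)\psi\big).$$
The sum is finite, so by normality the formula holds for all $b\in B$.

Suppose $E(b^*b)=0$. Applying the formula to $ba$, $a\in A$, gives $E(bB_0)=0$, and hence $E(bb^*)=0$. The left ideal $\{b:E(b^*b)=0\}$ is therefore self-adjoint, hence two-sided. It annihilates the cyclic vector, so it is zero. Thus $E$ is faithful and $\mathcal H=L^2(B)$.

If $x\in A'\cap B$, then $E(\psi_ix)\in\operatorname{Hom}(\mathrm{id},\rho_i)$. By (2), $x\Omega\in\mathbb C\Omega$, so $x$ is a scalar. In particular $B$ is a factor. It is of type III because it has a faithful normal expectation onto $A$. Finally, (2) gives ${}_AL^2(B)_A\cong\bigoplus_i{}_{\rho_i}L^2(A)$, which is the formula for $\theta$. ∎

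**Proof of Theorem A′.** Take $D=M_1\odot M_2$, $R=B(X)$ and $\beta_{\lambda\otimes\mu}=\alpha^1_\lambda\odot\alpha^2_\mu$, with $\alpha^i$ extended multiplicatively to words. Intertwiners between words are generated by the spaces $\operatorname{Hom}(\nu,\lambda\mu)$, so Proposition 1 applies.

Conversely, let $A\subset B$ be an irreducible discrete CTPS. By separability only countably many inequivalent charges occur. Let $\Delta_i$ be the closed systems they generate. Take
$$X=L^2(B),\quad M_1=N_1\otimes_{\max}B',\quad\alpha^1_\lambda=\lambda\otimes\mathrm{id},\quad M_2=N_2,\quad\alpha^2_\mu=\mu.$$
The joint commutant is $A'\cap B=\mathbb C$, and $K_\rho$ is the space of fields of charge $\rho$ in $B$. The given expectation kills $K_\rho$ for $\rho\ne\mathrm{id}$, so it restricts to $E_0$. Since $B_0$ is weakly dense in $B$, Step 4 returns $B$. ∎

**Proof of Theorem A.** Take $M_1=M$, $M_2=M^{\rm op}$ and $X=L^2(M)$. Write $\alpha=\alpha^1_\lambda$ and $\alpha'=\alpha^2_\mu$. Then $K_{\lambda\otimes\mu^{\rm op}}$ is the space of bimodule maps
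$$L^2(M)\to{}_\alpha L^2(M)_{\alpha'}\cong{}_\alpha L^2(M)\boxtimes_M\overline{{}_{\alpha'}L^2(M)}.$$
Since $\alpha'$ has finite dimension, Frobenius reciprocity identifies this space with $\operatorname{Hom}(\alpha',\alpha)$. ∎

## 3. Proof of Theorem B

We use standard DHR theory, and Haag duality and additivity of $\mathcal A$ on $S^1$. We also use two theorems of Guido and Longo [GL] on covariant finite-dimensional endomorphisms localized in $I$. Intertwiners of their restrictions to $\mathcal A(I)$ are global intertwiners. For irreducible ones, the statistics phase equals $e^{2\pi iL_0}$.

**$\alpha$-induction** [LR1, BE]. Given $b\in\mathcal B(I)$, choose a unitary charge transporter $u\in\mathfrak A$ such that $\operatorname{Ad}u\circ\lambda$ is localized to the right (for $+$) or left (for $-$) of $I$. Put $\alpha^\pm_\lambda(b)=u^*bu$. By Haag duality and relative locality, this is independent of $u$, and $\operatorname{Hom}(\lambda,\mu)\subset\operatorname{Hom}(\alpha^\pm_\lambda,\alpha^\pm_\mu)$.

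The endomorphism $\alpha^\pm_\lambda$ is locally normal and extends $\lambda$. Transporting $\lambda$ beyond the transporter of $\mu$ shows $\alpha^\pm_{\lambda\mu}=\alpha^\pm_\lambda\alpha^\pm_\mu$. Also $\alpha^+_\lambda$ acts trivially to the left of the localization of $\lambda$, and $\alpha^-_\lambda$ acts trivially to the right.

**The subfactor.** Fix separated intervals $J<I$ and put $O_0=I\times J$. Represent $\Delta$ on $N_1=\mathcal A(I)$ and on $N_2=\mathcal A(J)$. Let $u_1$ move $\lambda$ from $I$ far to the right, and let $u_2$ move $\mu$ from $J$ far to the left. Then $u_1$ and $u_2$ commute, $\lambda(u_2)=u_2$ and $\mu(u_1)=u_1$. Hence
$$\alpha^+_\lambda\alpha^-_\mu(b)=(u_1u_2)^*b\,u_1u_2=\alpha^-_\mu\alpha^+_\lambda(b).\tag{3}$$
So Proposition 1 applies with $D=R=\mathfrak B$ and $\beta_{\lambda\otimes\mu}=\alpha^+_\lambda\alpha^-_\mu$. Since $\alpha^\pm$ preserve the conjugate equations, $\dim K_{\lambda\otimes\mu}=Z_{\lambda\bar\mu}$. Take $\omega$ to be the vacuum state, so that $L^2(A)=H_{\mathcal A}\otimes H_{\mathcal A}$.

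**The net.** Let $\mathfrak A_2$ be the union of the local algebras of $\mathcal A\otimes\mathcal A$. Each $\rho\in\Pi$ has a unique covariance representation $U_\rho$ of the two covering Möbius groups, compatible with intertwiners. Put $w_\rho(g)=U_\rho(g)U_{\rm id}(g)^*$. For $g$ in a neighbourhood of $1$ depending only on $O_0$, the unitary $w_\rho(g)^*\in\mathfrak A_2$ transports $\rho$ to $gO_0$, and $U_{\sigma\rho}(g)=\sigma(w_\rho(g))U_\sigma(g)$.

On the space (2), define actions of $x\in\mathfrak A_2$ and of $g$ by
$$x\,\psi^*\xi=\psi^*\rho(x)\xi,\qquad U(g)\psi^*\xi=\psi^*U_\rho(g)\xi\qquad(\psi\in K_\rho).$$
These are definitions for $\rho\in\Delta$, and they follow for all $\rho\in\Pi$ by decomposition. Applying them to $\phi\psi\in K_{\sigma\rho}$ gives
$$\psi x=\rho(x)\psi,\qquad U(g)\psi U(g)^*=w_\rho(g)^*\psi.\tag{4}$$

Let $\mathcal B_2(O)$ be generated by $(\mathcal A\otimes\mathcal A)(O)$ and all $u\psi$, where $\psi\in K_\rho$ and $u$ transports $\rho$ into $O$. This net is isotonous, and it is covariant by (4). Two choices of $u$ differ by an element of $(\mathcal A\otimes\mathcal A)(O)$, so $\mathcal B_2(O_0)=B$.

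The vacuum is cyclic for $B$, hence for every local algebra. Each $U_\rho$ has positive energy. The vacuum is unique because $\mathrm{id}$ occurs once and no other irreducible sector has a Möbius invariant vector.

**Locality.** Let $O_k=I_k\times J_k$ with $I_1<I_2$ and $J_2<J_1$. Let $u\psi$ and $v\phi$ be fields in $O_1$ and $O_2$, with $\psi\in K_\rho$ and $\phi\in K_\sigma$. By (4), each commutes with the chiral observables of the other region. They commute with each other exactly when
$$\phi\psi=\varepsilon(\rho,\sigma)\psi\phi,\qquad\varepsilon(\rho,\sigma)=\sigma(u)^*v^*u\rho(v)\in A_0.\tag{5}$$
The braiding $\varepsilon$ does not depend on the choices, and (5) is an identity in $B_0$. So we may check it inside $\mathfrak B$. Take $u=1$ and $v=v_1\otimes v_2$, moving the two components of $\sigma$ outwards beyond the localization of $\psi$ in $\mathfrak B$. With $\rho=\lambda\otimes\mu$, formula (3) gives
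$$\phi\psi=\beta_\sigma(\psi)\phi=(v_1v_2)^*\psi v_1v_2\phi=v_1^*\lambda(v_1)\,v_2^*\mu(v_2)\,\psi\phi,$$
which is (5). By Step 1, the adjoint of a field is a local observable times a conjugate field. This proves locality.

**Spin.** Take $0\ne\psi\in K_{\lambda\otimes\mu}$ and $\phi=\psi^\bullet$ in (5). We have $r^*\varepsilon(\rho,\bar\rho)=\chi\bar r^*$, where $\chi$ is the ratio of the statistics phases of $\lambda$ and $\mu$. Hence $\psi^*\psi=\chi\,(\psi^\bullet)^*\psi^\bullet$. Both scalar products are positive, so $\chi=1$ and the spins are integers. ∎

## 4. Closing a line into a circle

Let $(W_s)_{s\in\mathbb R}$ be increasing factors on a separable Hilbert space $H$, with a type I factor between $W_s$ and $W_t$ whenever $s<t$. Let $T$ be an automorphism of $B(H)$ with $T(W_s)=W_{s+2\pi}$. Put $F_{a,b}=W_a'\cap W_b$.

A *periodic representation* $\sigma$ is a family of normal unital representations of the $F_{a,b}$, $0<b-a<2\pi$, on one Hilbert space, compatible with inclusions and satisfying $\sigma\circ T=\sigma$.

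On the line and half-line, splitting is known to give duality and absence of sectors [Mü, LR2]. The next lemma uses it to construct a representation on the circle.

**Lemma 2.** *There is a periodic representation $\tau$ on a separable Hilbert space $\mathcal K$ with the following properties.*

1. *Every periodic representation is $\hat\sigma\circ\tau$ for a normal representation $\hat\sigma$ of $B(\mathcal K)$.*
2. *If $a_0<a_1<\dots<a_{2m}=a_0+2\pi$, then $\bigvee_{k\text{ even}}\tau(F_{a_k,a_{k+1}})$ and $\bigvee_{k\text{ odd}}\tau(F_{a_k,a_{k+1}})$ are factors and are each other's commutants.*

*Each $F_{a,b}$ is a factor, so $\tau$ is faithful on it.*

*Proof.* **Cuts.** A *cut* is a type I factor $P$ together with a *window* $[p,p']$ such that $W_p\subset P\subset W_{p'}$. A *system* $S$ is a sequence of cuts $(P_i)_{i\in\mathbb Z}$ with disjoint increasing windows, such that for some $n\ge3$ we have $P_{i+n}=T(P_i)$, with the window shifted by $2\pi$.

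The *blocks* $Q_i=P_i'\cap P_{i+1}$ are type I factors, and $P_i'\cap P_j=Q_i\bar\otimes\cdots\bar\otimes Q_{j-1}$. Identifying $Q_i$ with $Q_{i+n}$ by $T$, define the type I factor
$$M_S=\overline{\bigotimes}_{i\in\mathbb Z/n}Q_i.$$
Adding cuts factorizes the blocks. So an inclusion $S\subset S'$ gives an isomorphism $M_S\to M_{S'}$, and these isomorphisms are transitive.

If $S$ and $S'$ have disjoint windows, identify $M_S$ and $M_{S'}$ through $M_{S\cup S'}$. For three mutually disjoint systems these identifications are consistent, since they all factor through the union.

Call a system *thin* if its windows have total length less than $1$ per period. Given any four thin systems, there is a thin system disjoint from all of them. For thin $S,S'$, identify $M_S$ and $M_{S'}$ through a thin $R$ disjoint from both. Two choices $R_1,R_2$ give the same map, by comparison with a system disjoint from $S,S',R_1,R_2$. The identifications are transitive, by choosing $R$ disjoint from three given systems. So all thin $M_S$ are identified with one factor $B(\mathcal K)$.

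**The representation.** If $b-a<2\pi$, choose a thin $S$ whose windows miss $[a,b]$. Then $F_{a,b}$ lies in a block, and we let $\tau$ be its inclusion in $M_S$. Two choices of $S$ can be compared through an $R$ whose windows also miss $[a,b]$, so they give the same map. Hence $\tau$ is a periodic representation.

For any thin $S$, the restriction of $\tau$ to a block $Q_i$ is its inclusion in $M_S$. Indeed, let $[a,b]$ be the convex hull of the two windows bounding $Q_i$. Then $b-a<2\pi$ and $Q_i\subset F_{a,b}$. If $R$ is disjoint from $S$ and misses $[a,b]$, then $Q_i$ is still a block of $S\cup R$.

**Proof of 1.** Let $\sigma$ be periodic and let $S$ be any system. Since $n\ge3$, any two blocks modulo $n$ lie in a common $F_{a,b}$ with $b-a<2\pi$. So their images commute. Commuting normal representations of type I factors extend normally to the tensor product, which gives a representation $\hat\sigma_S$ of $M_S$. These representations are compatible with adding cuts. They therefore define a single $\hat\sigma$, and $\sigma=\hat\sigma\circ\tau$.

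**Proof of 2.** Choose a thin system whose windows avoid the $a_k$, with at least two windows in each $(a_k,a_{k+1})$. Let $P\subset W_{a_k}\subset\tilde P$ be consecutive cuts. Then $W_{a_k}=P\bar\otimes X_k$, where $X_k$ is a subfactor of the block $P'\cap\tilde P$. Let $X_k^c$ be its commutant in that block. The commutation theorem for tensor products gives
$$F_{a_k,a_{k+1}}=X_k^c\ \bar\otimes\ (\text{intervening blocks})\ \bar\otimes\ X_{k+1}.$$
This is a factor, and $\tau$ maps each tensor factor to its place in $M_S$. Each block is thus either assigned wholly to one of the two algebras, or divided between them as $X_k$ and $X_k^c$. The commutation theorem now gives 2. ∎

## 5. Proof of Theorem C (a)–(d)

Write $U_0$ for the projective vacuum representation of $G$, $t_s$ for translation by $s$, and $G(I)$ for the subgroup acting trivially outside $I+2\pi\mathbb Z$. We use the following known result.

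**Covariance of representations** ([H], [G1, Theorem 2.2], [W]). *Let $\hat G$ be the group of pairs $(g,w)$, where $g\in G$ and the unitary $w$ represents $U_0(g)$. Every representation $\kappa$ of $\mathcal A$ carries a unique strongly continuous unitary representation $U_\kappa$ of $\hat G$ with $U_\kappa(g,w)=\kappa_I(w)$ for $g\in G(I)$. It implements covariance and has positive energy.*

Phases play no role until §6. Strong continuity and covariance give
$$\mathcal B(L)=\bigvee_{L_1\Subset L}\mathcal B(L_1)=\bigcap_{L_1\Supset L}\mathcal B(L_1).$$
Since $U_H(G(L))\subset\mathcal A(L)$, it follows that
$$\mathcal B(L)=\mathcal B(K)\vee\mathcal A(L)\qquad(K\Subset L).\tag{6}$$

### The net on the plane

Put $f_+(s)=2\arctan e^s$ and $f_-(s)=-f_+(-s)$. These map $\mathbb R$ increasingly onto $(0,\pi)$ and $(-\pi,0)$. For bounded intervals $I,J$, let $K$ be the gap between $f_-(J)$ and $f_+(I)$, and let $L$ be their convex hull. Following [LR2], define
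$$F(I\times J)=\mathcal B(K)'\cap\mathcal B(L),\qquad\mathfrak F=\bigcup F(I\times J).$$

Let $\phi=(\phi_+,\phi_-)$ be a pair of increasing diffeomorphisms of $\mathbb R$. On $F(I\times J)$ put $\gamma_\phi=\operatorname{Ad}U_H(g)$, where $g\in G$ agrees with $f_+\phi_+f_+^{-1}$ on $f_+(I)$ and with $f_-\phi_-f_-^{-1}$ on $f_-(J)$. Two choices of $g$ differ by an element of $G(K)G(L')$, whose implementer commutes with $F(I\times J)$. So $\gamma$ is an action on $\mathfrak F$, with $\gamma_\phi F(O)=F(\phi O)$, and $\gamma_\phi|_{F(O)}$ depends only on $\phi|_O$.

Let $\delta_s\in G$ be the flow that multiplies $\tan(x/2)$ by $e^s$. Then $T_s=\operatorname{Ad}U_H(\delta_s)$ restricts to $\gamma_{(t_s,t_{-s})}$. Apply Lemma 2 to
$$W_s=\mathcal B\big((-f_+(s),f_+(s))\big),\qquad T=T_{2\pi}.$$
Here $F_{a,b}=F(O_{a,b})$ for the time-zero double cone $O_{a,b}=(a,b)\times(-b,-a)$. Call a double cone $O$ *admissible* if $O\subset O_{a,b}$ for some $b-a<2\pi$. Then $\tau$ is defined on $F(O)$.

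### The chiral representations

For $|I|<2\pi$ define $\iota^\pm_I:\mathcal A(I)\to\mathcal A(f_\pm(I))\subset B(H)$ by $\operatorname{Ad}U_0(k)$, where $k\in G$ agrees with $f_\pm$ on $I$. This is independent of $k$. Since $U_0(t_{2\pi})=1$, we have $T\iota_I^\pm=\iota^\pm_{I\pm2\pi}$. Hence $\kappa_I^\pm=\tau\circ\iota^\pm_I$ are representations of $\mathcal A$ on $\mathcal K$.

If $|I|,|J|<\pi$, then $I\times J$ becomes admissible after translating $J$ by a multiple of $2\pi$. So $\kappa^+(\mathcal A(I))$ and $\kappa^-(\mathcal A(J))$ commute. By additivity, $\kappa^+$ and $\kappa^-$ commute. Put $V(g_+,g_-)=U_{\kappa^+}(g_+)U_{\kappa^-}(g_-)$.

For admissible $O=I\times J\subset O_{a,b}$,
$$\kappa^+(\mathcal A(I'))\text{ and }\kappa^-(\mathcal A(J'))\text{ commute with }\tau(F(O)).\tag{7}$$
To see this, cover $I'$ by $(b,a+2\pi)$ and the two components of $(a-\epsilon,b+\epsilon)\setminus\bar I$. Lemma 2 handles the first interval. On the other two, $\iota^+$ takes values in $\mathcal B(K)$ or $\mathcal B(L)'$. Additivity gives the claim, and $\kappa^-$ is treated in the same way.

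**Lemma 3.** *If $g\in G\times G$ and both $O$ and $gO$ are admissible, then $V(g)\tau(x)V(g)^*=\tau(\gamma_gx)$ for $x\in F(O)$.*

*Proof.* By (7), both sides depend only on $g|_O$. Suppose first that the closures of $O$ and $gO$ lie in one admissible $O_{a,b}$. We may then take $g_+$ and $g_-$ supported in $(a,b)$ and $(-b,-a)$ modulo $2\pi$. Up to a phase, $V(g)=\tau(y)$ with $y=\iota^+(U_0(g_+))\iota^-(U_0(g_-))$. By definition, $y$ implements $\gamma_g$ on $F(O)$.

Any two admissible double cones are joined by a finite chain of such steps: pass to a small time-zero double cone and translate it in small increments. Since $G\times G$ is transitive on double cones, $g$ factors along this chain. ∎

### The net on the cylinder

For admissible $O$ and $g\in G\times G$, define
$$\mathcal F(gO)=V(g)\tau(F(O))V(g)^*.$$
By Lemma 3 this is well defined and covariant. It is isotonous because a double cone inside an admissible one is admissible.

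For $z=(t_{2\pi},t_{-2\pi})$, Lemma 3 gives $\operatorname{Ad}V(z)\circ\tau=\tau\circ T=\tau$. By Lemma 2(2), $\tau$ is irreducible. So $V(z)$ is a scalar, and $\mathcal F$ descends to the cylinder.

**(a)** The isomorphism follows from covariance and faithfulness of $\tau$. The small algebra is a tensor product because $\mathcal A$ is split [MTW]. If $\mathcal A$ is strongly additive, an element of the relative commutant commutes with $\mathcal B(K)\vee\mathcal A(L)$. By (6) it is a scalar.

**(b)** An element of $G\times G$ moves any such family of double cones to time-zero double cones. There the statement is Lemma 2(2). The case of one double cone gives locality.

**(c)** Let $\sigma$ be a representation of $\mathcal F$. By Lemma 2(1), it agrees on time-zero double cones with a normal representation $\hat\sigma$ of $B(\mathcal K)$. The restriction of $\sigma_{I\times J}$ to $\kappa^+(\mathcal A(I))$ is independent of $J$, by compatibility with inclusions. So $\sigma$ and $\hat\sigma$ agree on these algebras, and likewise for $\kappa^-$.

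As in (6), if $O_1\Subset O$ then $\mathcal F(O)$ is generated by $\mathcal F(O_1)$ and the chiral algebras of $O$. So $\sigma$ and $\hat\sigma$ agree on $O_1$ if and only if they agree on $O$. Chains of such inclusions connect all double cones.

**(d)** Choose $c<\pi$ with $I,J\Subset(-c,c)$. By (7) and additivity, it suffices to impose the two relations for $a\in\mathcal A((-c,c))$. Choose $k_\pm\in G$ equal to $f_\pm$ on $(-c,c)$. Let $\hat\lambda$ and $\hat\mu$ be obtained from $\lambda$ and $\mu$ by conjugating with $\operatorname{Ad}U_0(k_+)$ and $\operatorname{Ad}U_0(k_-)$. They are equivalent to $\lambda,\mu$, and are localized in $f_+(I)$ and $f_-(J)$.

Pull the relations back by $\tau$, which is faithful on $F_{-c,c}$. They say that $\psi\hat\lambda(a)=\hat\mu(a)\psi$ on neighbourhoods of the closures of $f_+(I)$ and $f_-(J)$. This relation is automatic on $K$ and outside $L$. By additivity, the space in (d) is isomorphic to
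$$Y=\{\psi\in\mathcal B(K)'\cap\mathcal B(L):\psi\hat\lambda(a)=\hat\mu(a)\psi\ \ \forall a\in\mathfrak A\}.$$
Both $\alpha^+_{\hat\lambda}$ and $\alpha^-_{\hat\mu}$ act trivially on $\mathcal B(K)$. By (6), $Y\subset\operatorname{Hom}(\alpha^+_{\hat\lambda},\alpha^-_{\hat\mu})$.

Conversely, let $\psi\in\mathcal B(\tilde L)$ be such an intertwiner, with $L\Subset\tilde L\Subset(-\pi,\pi)$. It commutes with $\mathcal B(K)$, with $\mathcal A(\tilde L')$, and with $\mathcal A(I_1)$ for every $I_1\Subset(-\pi,\pi)$ disjoint from $L$. By additivity it commutes with $\mathcal A(L')$, hence with $U_H(G(L'))$. The group $G(L')$ moves $\tilde L$ into any neighbourhood of $\bar L$. Therefore $\psi\in\mathcal B(L)$, and so $\psi\in Y$. ∎

## 6. The rotation by $2\pi$

### Proof of Theorem C (e)

We have shown that $\zeta=e^{2\pi i(L_0^+-L_0^-)}$ is a scalar. To compute it, we view $\mathcal K$ as a ring of $n$ sites and compare different values of $n$. The method resembles the wrapping of quantum cellular automata [SW] and momentum polarization [TZQ].

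**Step 1: fixing phases.** Put $\check g(s)=-g(-s)$. Let $\Theta$ be the PCT operator of $\mathcal A$ for the reflection $s\mapsto-s$. A Möbius covariant net has at most one diffeomorphism symmetry [CKLW, Theorem 6.10], so $\Theta U_0(g)\Theta=U_0(\check g)$ projectively. Define
$$v(g)=U_{\kappa^+}(g,w)\,U_{\kappa^-}(\check g,\Theta w\Theta).$$
Since $\Theta$ is antilinear, the phase of $w$ cancels. So $v$ is a true unitary representation of $G$, and $v(t_{2\pi})=\zeta$.

Similarly, for a compactly supported diffeomorphism $h$ of $\mathbb R$, let $w\in\mathcal A((0,\pi))$ represent $f_+hf_+^{-1}$. Let $u(h)\in\mathfrak F$ be the image of $w\cdot\Theta w\Theta$ in $B(H)$. Again the phase of $w$ cancels. Abbreviate $\gamma_{(g,\check g)}$ to $\gamma_g$. From $\operatorname{Ad}U_0(\check k)\circ\operatorname{Ad}\Theta=\operatorname{Ad}\Theta\circ\operatorname{Ad}U_0(k)$ we obtain the exact identities
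$$\gamma_g(u(h))=u(ghg^{-1}),\qquad\tau(u(h))=v(h^{\rm per}).\tag{8}$$
In the second, $h$ is supported in an interval of length $<2\pi$, and $h^{\rm per}\in G$ is its periodization.

**Step 2: rings.** Choose a cut $P$ with window in $(-\frac14,\frac14)$. Put $Q_0=P'\cap T_1(P)\cong B(\mathcal E)$ and $Q_k=T_k(Q_0)$. These are the sites of a chain: each $F_{a,b}$ lies in the tensor product of finitely many consecutive $Q_k$.

Let $d_n(s)=2\pi s/n$ and $\tau_n=\tau\circ\gamma_{d_n}$. Then $\tau_n$ is defined on $F_{a,b}$ for $b-a<n$, and $\tau_n\circ T_n=\tau_n$. For large $n$, the algebras $\tau_n(Q_k)$, $k\in\mathbb Z/n$, are commuting type I factors. The algebra they generate contains those of two complementary half-circles, so it is $B(\mathcal K)$ by Lemma 2. This identifies $\mathcal K$ with $\mathcal E^{\otimes n}$.

By Lemma 3, $\operatorname{Ad}v(t_{2\pi/n})\circ\tau_n=\tau_n\circ T_1$. If $S_n$ is the cyclic shift of the tensor factors, there is therefore a phase $p_n$ with
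$$C_n:=v(t_{2\pi/n})=p_nS_n,\qquad\text{and hence}\qquad\zeta=p_n^{\,n}.\tag{9}$$

**Step 3: $C_n$ is a circuit of fixed depth.** Write $t_1=g_1\cdots g_D$, where $g_j$ is the $1$-periodization of a diffeomorphism $h_j$ supported in an interval of length $<1$. This is possible because a sufficiently small translation is a product of two such maps. Conjugating by $d_n$ and using (8) gives
$$C_n=\Lambda_1^{(n)}\cdots\Lambda_D^{(n)},\qquad\Lambda_j^{(n)}=\prod_{k\in\mathbb Z/n}\tau_n\big(T_k(u(h_j))\big).$$
The gates within one layer $\Lambda_j^{(n)}$ commute. They are the cyclic translates of a single operator on a fixed number of consecutive sites. Neither this operator nor $D$ depends on $n$.

**Step 4: inserting a site.** On $\mathcal E^{\otimes(n+1)}$, with sites $0,\dots,n$, consider $R=C_{n+1}(C_n\otimes1)^*$. The two circuits have the same gates, except within a bounded distance of site $n$ in the ring $\mathbb Z/(n+1)$. Compute $R=R_1$ recursively by
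$$R_{D+1}=1,\qquad R_j=\Lambda_j^{(n+1)}R_{j+1}(\Lambda_j^{(n)}\otimes1)^*.$$
At each stage, the common gates that miss the support of $R_{j+1}$ cancel. So $R$ is supported within a distance of site $n$ that does not depend on $n$. Label the sites by their position relative to site $n$. Then the surviving gates are the same for all large $n$, and so is the operator $R$.

On the other hand, $S_{n+1}(S_n\otimes1)^*$ is the flip of the adjacent sites $n$ and $0$. By (9), $R$ is $p_{n+1}/p_n$ times this flip. Hence $p_{n+1}/p_n$ equals a constant $q$ for all large $n$.

**Step 5: conclusion.** For large $n$ we have $p_n=aq^n$ with a constant $a$. By (9),
$$\zeta=a^nq^{n^2}\qquad\text{for all large }n.$$
Dividing consecutive equations gives $aq^{2n+1}=1$ for all large $n$. Thus $q^2=1$ and $a=q$, so $\zeta=q^{n(n+1)}=1$. ∎

### Proof of Corollary D

Take $\mathcal B=\mathcal A$ and $H=H_{\mathcal A}$. By Theorem C(e), it suffices to show that the $\mathcal A\otimes\mathcal A$-module $\mathcal H_{\rm cl}$ is a multiple of $\mathcal K$.

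Gui [G2] defines $\mathcal H_{\rm cl}$ as the Connes fusion $X\boxtimes\bar X$. Here $X$ is $H$ regarded as the permutation-twisted $\mathcal A\otimes\mathcal A$-module, in which an interval acts through a pair of disjoint intervals. Reparametrization does not change the equivalence class of a representation, so we may take the fusion over $W_0\vee W_\pi'$.

We compute the fusion in the usual way, by localizing its two factors in disjoint intervals (cf. [G1, Chapter 6]). Fix a small $\epsilon>0$. The split property gives a unitary $y:H\to H\otimes H$ with
$$y\,ab\,y^*=a\otimes b\qquad(a\in W_\epsilon,\ b\in W_{\pi-\epsilon}').$$
This localizes $X$. Let $J_s$ be the vacuum modular conjugation of $W_s$. The conjugate $\bar X$ is localized in the reflected interval by $y'=(J_0\otimes J_\pi)yJ_\pi$. So $\mathcal H_{\rm cl}$ is $H\otimes H$, with the chiral algebras acting through $\iota^\pm$ followed by
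$$\operatorname{Ad}y\ \text{ on }F_{-\epsilon,\pi+\epsilon},\qquad\operatorname{Ad}y'\ \text{ on }F_{\pi-\epsilon,2\pi+\epsilon}.\tag{10}$$

The Bisognano–Wichmann theorem gives $J_sW_tJ_s=W_{2s-t}'$ and $T=\operatorname{Ad}(J_\pi J_0)$. Hence
$$yxy^*=1\otimes x=y'xy'^*\qquad(x\in F_{\pi-\epsilon,\pi+\epsilon}),$$
$$yxy^*=x\otimes1=y'T(x)y'^*\qquad(x\in F_{-\epsilon,\epsilon}).$$
Moreover, $yF_{0,\pi}y^*=W_0'\bar\otimes W_\pi$ commutes with $y'F_{\pi,2\pi}y'^*=W_0\bar\otimes W_\pi'$.

Choose a thin system $S$ with four windows per period, lying in $(-\epsilon,0)$, $(0,\epsilon)$, $(\pi-\epsilon,\pi)$ and $(\pi,\pi+\epsilon)$. By the preceding identities, (10) gives well-defined commuting normal representations of its four blocks. They extend to a normal representation $\hat\sigma$ of $M_S=B(\mathcal K)$.

For some $\eta>0$, the representation $\hat\sigma\circ\tau$ agrees with (10) on $F_{-\eta,\pi+\eta}$ and on $F_{\pi-\eta,2\pi+\eta}$. These two arcs cover the circle. By additivity, the chiral representations on $\mathcal H_{\rm cl}$ are $\hat\sigma\circ\kappa^\pm$. Thus $\mathcal H_{\rm cl}$ is a multiple of $\mathcal K$. ∎
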